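\documentclass[12pt,a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cp}{c_{\mathtt{p}}}
\newcommand{\cpc}{c_{\mathtt{p},\circ}}
\newcommand{\cmt}{c_{\mathtt{m,t}}}
\newcommand{\cmn}{c_{\mathtt{m,n}}}
\newcommand{\Lt}{\mathsf{L}^2}
\newcommand{\Ho}{\mathsf{H}^1}
\newcommand{\Hn}{\mathsf{H}^1_{\mathtt{n}}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\scp}[2]{\langle#1,#2\rangle}
\newcommand{\scpo}[2]{\langle#1,#2\rangle_{\om}}
\DeclareMathOperator{\rot}{rot}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
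\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\frad}{fill}

\title{\sc On Maxwell's Constants and Plateau's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the tangential Maxwell constant of a smooth, simply connected
and mean convex domain in three dimensions equals, up to universal factors,
its filling radius: the least $r$ such that every closed curve contracts
within distance $r$ of itself.
The upper bound rests on an extension of Cheeger's inequality,
with its classical constant, to $k$-forms on $k$-convex domains of any dimension.
We also extend Barta's comparison principle to this setting
and obtain, in every degree and dimension, the optimal bound in terms of the circumradius.
\end{abstract}

\tableofcontents

\section{Introduction}

In a bounded Lipschitz domain $\om\subset\rz^3$ with connected boundary,
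vector fields $E$ with vanishing tangential trace obey the Maxwell estimate
$$\int_\om|E|^2\leq\cmt^2\int_\om\big(|\rot E|^2+|\div E|^2\big).$$
The best constant $\cmt$ is the reciprocal of the lowest frequency of the cavity $\om$.
Pauly \cite{pauly} asked for general bounds on it and proved for convex domains
\begin{equation}
\label{old}
\cpc\leq\cmt\leq\cp\leq\diam(\om)/\pi.
\end{equation}
Here $\cpc$ and $\cp$ are the Friedrichs and Poincar\'e constants,
and the last step is the theorem of Payne and Weinberger \cite{pw}.
See \cite{gs,paulynd} for differential forms and \cite{fm,hmps,klz,rohleder}
for recent comparisons and shape optimization.
Savo \cite{savo} found the true size of $\cmt$ for convex domains:
it is comparable to the second longest axis of the John ellipsoid.
For non-convex domains the bounds known to us are one-sided. They depend on a
triangulation \cite{clv}, on a positive lower bound for the boundary curvature \cite{gs,rs},
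or on the diameter \cite{jly}.

In this paper we determine the size of $\cmt$ for all smooth, simply connected
and \emph{mean convex} domains, i.e., those whose boundary has non-negative mean curvature.
This class contains dumbbells, spirals, and thin plates over arbitrary smooth simply connected
plane domains, so that $\cp/\cmt$ and $\cmt/\cpc$ can both be arbitrarily large.
Let $\frad(\om)$ be the infimum of all $r$ such that every smooth Jordan curve in $\om$
can be contracted in $\om$ within distance $r$ of itself.
Let $\rad(\om)$ be the supremum of the intrinsic inradii of stable minimal discs immersed in $\om$.
Radii of these two kinds go back to \cite{sy,om}. We will prove
\begin{equation}
\label{main}
C^{-1}\frad(\om)\leq\cmt\leq2\rad(\om)\leq C\frad(\om)
\end{equation}
with a universal constant $C$. This is the Maxwell counterpart of the theorem of
Makai and Hayman \cite{makai,hayman}, by which $\cpc$ is comparable to the inradius
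for simply connected plane domains. Without mean convexity it fails, see Remark \ref{remfinal}.

The upper bound comes from a method which works in every dimension $N$ and every degree $k$.
Let $c_k$ and $b_k$ be the best constants for solving $dE=F$, with $F$ an exact $k$-form,
in $\Lt$ and in $\mathsf L^\infty$, respectively. Every Maxwell constant is one of the $c_k$,
while $b_k$ is an isoperimetric constant for $(k-1)$-cycles.
A smooth domain is called $k$-convex if every sum of $k$ principal curvatures is non-negative.
For such domains we will prove
\begin{equation}
\label{general}
c_k\leq2b_k\qquad\text{and}\qquad c_k\leq R/j_{k/2-1},
\end{equation}
where $R$ is the circumradius and $j_\nu$ is the first positive zero of the Bessel function $J_\nu$.
For $k=N$ the convexity condition is void and the first estimate is Cheeger's inequality
\cite{cheeger}. Versions for $1$-forms on closed manifolds, with constants depending on further
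geometric data, can be found in \cite{ls,bc}.
The second estimate is optimal for all $1\leq k\leq N$. It is an instance of a comparison
principle, which extends that of Barta \cite{barta} and bounds $c_k$ by means of
a single scalar supersolution.

Our idea is to replace the potential of least $\Lt$-norm by a potential of nearly least
$\mathsf L^1$-norm, i.e., by an approximate solution of Plateau's problem with a diffuse boundary.
Gaffney's inequality, which is also the key to \eqref{old}, then controls the derivatives
of its density along its own $k$-planes, and no other derivatives are needed.
For $k=1$ such potentials are the flows of Monge's transport problem.
In that case their approximation and integrability were studied in \cite{eg,dep},
and Klartag \cite{klartag} used them to prove sharp inequalities.
Related $\Ho$-estimates for nonlinear fluxes in convex domains are due to \cite{cm}.

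\section{Preliminaries}

Let $\om\subset\rz^N$ be a bounded domain with boundary $\Gamma$ and let $1\leq k\leq N$.
We write $|\cdot|$ and $\scp{\cdot}{\cdot}$ for the Euclidean norm and scalar product of forms
at a point, and $\|\cdot\|$ and $\scpo{\cdot}{\cdot}$ for those of $\Lt(\om)$.
Vectors are identified with $1$-forms, $\iota$ is the interior product
and $\delta$ the formal adjoint of $d$.
Let $\D^{k-1}$ be the space of $(k-1)$-forms $E\in\Lt$ with $dE\in\Lt$.
The elements of $d\D^{k-1}$ are called exact.
We define $c_k$ and $b_k$ as the least constants in $[0,\infty]$ such that every exact,
resp.~every bounded exact, $k$-form $F$ equals $dE$ for some $E\in\D^{k-1}$ with
$$\|E\|\leq c_k\|F\|\qquad\text{resp.}\qquad\|E\|_\infty\leq b_k\|F\|_\infty.$$
For orientation we note that $b_k$ is dual to the problem of filling real $(k-1)$-boundaries
by chains of proportional mass, cf.~\cite{federer}. For smooth $\om$, the number $b_1$ is half the
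intrinsic diameter and $1/b_N$ is Cheeger's constant.

Let $\om$ be Lipschitz. Then $c_1=\cp$ and $c_N=\cpc$.
By the Helmholtz decomposition, the Maxwell constant for $q$-forms with vanishing normal part,
$1\leq q<N$, is $\max\{c_q,c_{q+1}\}$, and the Hodge star gives the tangential case,
see \cite{paulynd}. For $N=3$ this means $\cmn=\max\{c_1,c_2\}$ and $\cmt=\max\{c_2,c_3\}$.
If moreover $\Gamma$ is connected, then every solenoidal $\Lt$-field is a rotation \cite{pauly},
and the first Maxwell eigenvalue is at most the first Dirichlet eigenvalue \cite{rohleder}. Thus
\begin{equation}
\label{cmtc2}
\cmt=c_2\geq\cpc.
\end{equation}

Principal curvatures are taken to be positive for balls.
If a smooth domain is $k$-convex, then so are its inner parallel domains
$\om_t:=\{x\in\om:\dist(x,\Gamma)>t\}$ for small $t$, since $\kappa/(1-t\kappa)\geq\kappa$.
A general domain is called $k$-convex if it is an increasing union of relatively compact
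smooth $k$-convex domains, cf.~\cite{hl}.
Convex domains are $k$-convex for all $k$.
A smooth mean convex domain has a connected boundary: at a point of a bounded component
of $\rz^N\setminus\om$ farthest from the origin, all curvatures would be negative.

Now let $\om$ be smooth with outer normal $\nu$, and let $\Hn$ be the space of $k$-forms $T\in\Ho$
with $\iota_\nu T=0$ on $\Gamma$. For $S,T\in\Hn$ and $E\in\D^{k-1}$ we have
$\scpo{T}{dE}=\scpo{\delta T}{E}$ and the Gaffney--Reilly identity, see \cite{rs},
\begin{equation}
\label{gaffney}
\scpo{dS}{dT}+\scpo{\delta S}{\delta T}=\scpo{\na S}{\na T}+\int_\Gamma\scp{\mathcal KS}{T}.
\end{equation}
Here $\mathcal K$ is symmetric, and its eigenvalues are the sums of $k$ principal curvatures.
For $k=N$ the boundary term vanishes. So in a $k$-convex domain this term is non-negative
whenever $S$ is pointwise a non-negative multiple of $T$.
The exact $k$-forms have an orthonormal basis of smooth forms $F_1,F_2,\ldots\in\Hn$ with
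$$d\delta F_i=\lambda_iF_i,\qquad\lambda:=\lambda_1=c_k^{-2},\qquad\lambda_i\nearrow\infty.$$
In particular, the potential of least $\Lt$-norm depends compactly on the exact form.

Finally, for a unit $k$-covector $\xi$ and vectors $v,v'$
\begin{equation}
\label{alg}
\scp{\iota_v\xi}{\iota_{v'}\xi}+\scp{v\wedge\xi}{v'\wedge\xi}=v\cdot v'.
\end{equation}
Hence the matrix $P_\xi$ given by $P_\xi v\cdot v'=\scp{\iota_v\xi}{\iota_{v'}\xi}$
satisfies $0\leq P_\xi\leq\mathrm{id}$. As $\tr P_\xi=k$,
it is a convex combination of orthogonal projectors of rank $k$.

\section{The Maxwell Estimates}

We first construct nonlinear potentials $T$ of the form $\delta F_1$.
We always write $T=\rho\xi$ with $\rho=|T|$ and $|\xi|=1$,
where $\xi$ is chosen arbitrarily on $\{\rho=0\}$.
On this set $\na T$ and $\na\rho$ vanish almost everywhere.

\begin{lem}
\label{potential}
Let $\om$ be smooth and $k$-convex. Let $\theta:[0,\infty)\to(0,1]$ be smooth
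and equal to $1$ near $0$ and near $\infty$, and put $\gamma(t):=\exp\int_1^t\theta(r)\,dr/r$.
Then there is $T=\rho\xi\in\Hn$ such that $T-F_1$ is orthogonal to all exact forms
and $F:=\gamma(\rho)\xi$ is exact. Moreover, $\scpo{T}{F_1}=1$ and
\begin{align}
\label{dT}
dT&=(1-\theta(\rho))\,d\rho\wedge\xi,\\
\label{key}
\|\iota_{\na\rho}\xi\|^2+\|\theta(\rho)^{1/2}d\rho\wedge\xi\|^2&\leq\|\delta T\|^2=\lambda.
\end{align}
\end{lem}

\begin{proof}
The map $T\mapsto\gamma(|T|)T/|T|$ on $k$-covectors is linear near $0$ and near $\infty$.
Its derivative is symmetric with the eigenvalues $\gamma(\rho)/\rho$ and
$\theta(\rho)\gamma(\rho)/\rho$, which lie between two positive constants.
So its inverse $A$ is smooth and Lipschitz, $A$ is the gradient of a uniformly convex function $G$,
and $A(F)$ is a positive multiple of $F$.

Let $F^m$ minimize $\int_\om G(F)-\scpo{F_1}{F}$ over $V_m:=\operatorname{span}\{F_1,\dots,F_m\}$. Then
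\begin{equation}
\label{galerkin}
\forall\,\Phi\in V_m\qquad\scpo{A(F^m)}{\Phi}=\scpo{F_1}{\Phi}.
\end{equation}
The choice $\Phi=F^m$ shows that $(F^m)$ is bounded in $\Lt$.
Next we choose $\Phi=d\delta F^m\in V_m$. Since $A(F^m)\in\Hn$ and $dF^m=0$,
identity \eqref{gaffney} gives, with $c>0$ independent of $m$,
$$c\|\na F^m\|^2\leq\scpo{\na A(F^m)}{\na F^m}
\leq\scpo{\delta A(F^m)}{\delta F^m}=\lambda\scpo{F_1}{F^m}.$$
Hence a subsequence converges weakly in $\Hn$ and strongly in $\Lt$ to an exact form $F$,
and $A(F^m)$ converges in the same sense to $T:=A(F)$.
By \eqref{galerkin}, $T-F_1$ is orthogonal to the exact forms.
Therefore $\scpo{T}{F_1}=1$, $\delta T=\delta F_1$ and $\|\delta T\|^2=\lambda$.

We have $F=\beta(\rho)T$ with $\beta(t):=\gamma(t)/t$ and $t\beta'/\beta=\theta-1$.
Thus $dF=0$ is \eqref{dT}. By \eqref{gaffney},
$\|\na\rho\|^2\leq\|\na T\|^2\leq\|dT\|^2+\lambda$, and by \eqref{alg} and \eqref{dT}
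$$|\na\rho|^2-|dT|^2=|\iota_{\na\rho}\xi|^2+\theta(\rho)(2-\theta(\rho))|d\rho\wedge\xi|^2.$$
As $\theta\leq1$, this proves \eqref{key}.
\end{proof}

The choice $\theta=1$ gives $T=F_1$. Plateau's problem corresponds to $\theta=0$ and $\gamma=1$,
where $F=\xi$ would be a calibration of $T$. We can come arbitrarily close to this case.

\begin{lem}
\label{plateau}
In Lemma \ref{potential}, for every $0<s<1/2$ one can choose $\theta$ and $T$ such that
$$\int_\om\theta(\rho)\rho^2\leq s\|\rho\|^2+Cs,\qquad
\|(\gamma(\rho)-1)_+\|^2\leq Cs,\qquad
\rho\gamma(\rho)\geq\rho-s,$$
where $C$ does not depend on $s$.
\end{lem}

\begin{proof}
For $L\geq1/s$ take $s\leq\theta\leq1$ with $\theta=s$ on $[1/L,L]$.
Then $\gamma$ is increasing, $\gamma(t)=t^s$ on $[1/L,L]$, and $1\leq\gamma(t)\leq t$ for $t\geq1$.
Let $K:=\max\{1,\|F_1\|_\infty\}$. Splitting $\om$ at the level $\rho=2K$ we find
$$\int_\om\rho\gamma(\rho)=\scpo{T}{F}=\scpo{F_1}{F}\leq K\int_\om\gamma(\rho)
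\leq\frac12\int_\om\rho\gamma(\rho)+2K^2|\om|.$$
So $\int_\om\rho$ is bounded independently of $s$ and $L$.
By \eqref{alg} and \eqref{key}, $s\|\na\rho\|^2\leq\lambda$.
For fixed $s$ the functions $\rho$ are therefore bounded in $\Ho$,
and thus in $\mathsf L^q$ for some $q>2$, uniformly in $L$.
We fix $L$ so large that $\int_{\{\rho>L\}}\rho^2\leq s$.

The first assertion follows by splitting $\om$ at the levels $1/L$ and $L$.
The second one follows from $t^s-1\leq2s\sqrt t$ for $1\leq t\leq L$
and $\gamma(t)\leq t$ for $t>L$.
The third one is clear where $\rho\leq1/L$ or $\rho\geq1$,
and elsewhere $\rho(1-\rho^s)\leq s\rho|\log\rho|\leq s$.
\end{proof}

Our first consequence is Cheeger's inequality for differential forms.

\begin{theo}
\label{cheeger}
Let $\om$ be smooth and $k$-convex. Then $c_k\leq2b_k$.
\end{theo}

\begin{proof}
Assume $b_k<\infty$. Take $T$ and $F$ from Lemma \ref{plateau},
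and let $E_s$ be the potential of $F$ of least norm.
By the second estimate of Lemma \ref{plateau} and by compactness, along a sequence $s\to0$
we have $E_s\to E$ strongly and $F\rightharpoonup dE$ weakly in $\Lt$, with $|dE|\leq1$.
Choose $\tilde E$ with $d\tilde E=dE$ and $|\tilde E|\leq b_k$.

Fix $M>0$ and put $m:=\min\{\rho,M\}$ and $I_s:=\int_\om m\rho\geq\|m\|^2$.
The form $S:=mT$ belongs to $\Hn$, and
$$|\delta S|=|m\,\delta T-\iota_{\na m}T|\leq m\big(|\delta T|+|\iota_{\na\rho}\xi|\big).$$
By \eqref{key}, $\int_\om|\delta S|\leq2\sqrt{\lambda I_s}$ and $\|\delta S\|\leq2M\sqrt\lambda$.
Since $E-\tilde E$ is closed, we obtain
\begin{align*}
I_s-sM|\om|&\leq\int_\om m\rho\gamma(\rho)=\scpo{S}{dE_s}
=\scpo{\delta S}{\tilde E}+\scpo{\delta S}{E_s-E}\\
&\leq2b_k\sqrt{\lambda I_s}+2M\sqrt\lambda\,\|E_s-E\|.
\end{align*}
Hence $\limsup I_s\leq4b_k^2\lambda$. On the other hand, splitting $\om$ at the level $M$ gives
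$$1=\scpo{T}{F_1}\leq\sqrt{I_s}+\|F_1\|_\infty I_s/M.$$
We let $s\to0$ and then $M\to\infty$ and arrive at $1\leq2b_k\sqrt\lambda$.
\end{proof}

The second consequence is a comparison principle.
For a $k$-dimensional subspace $\Pi\subset\rz^N$ let $\Delta_\Pi w$ be the trace
of the Hessian $\na^2w$ on $\Pi$.

\begin{theo}
\label{barta}
Let $\om$ be $k$-convex and $\Lambda>0$. Suppose that a positive function $w\in\mathsf C^2(\om)$
satisfies $\Delta_\Pi w+\Lambda w\leq0$ in $\om$ for all $k$-dimensional subspaces $\Pi$.
Then $c_k\leq\Lambda^{-1/2}$.
\end{theo}

\begin{proof}
We may assume that $\om$ is smooth and that $w$ is positive and $\mathsf C^2$ on $\ol\om$.
Indeed, in general we solve $dE=F$ on the domains of an exhaustion and take a weak limit.

Let $X:=-\na\log w$ and let $T$ be as in Lemma \ref{plateau}. We abbreviate $\theta=\theta(\rho)$.
Multiplying Cartan's formula
$$d\iota_XT+\iota_XdT=\na_XT+\sum_idX_i\wedge\iota_{e_i}T$$
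by $T$ and integrating, we get
$$\int_\om\rho^2\tr(P_\xi\na X)
=\scpo{\delta T}{\iota_XT}+\scpo{dT}{X\wedge T}-\int_\om\rho\,X\cdot\na\rho.$$
We insert \eqref{dT} and expand $X\cdot\na\rho$ by \eqref{alg}.
The terms containing $d\rho\wedge\xi$ cancel up to a factor $\theta$, and \eqref{key} yields
\begin{align*}
\int_\om\rho^2\tr(P_\xi\na X)
&=\scpo{\delta T}{\iota_XT}-\scpo{\iota_{\na\rho}\xi}{\iota_XT}
-\scpo{\theta\,d\rho\wedge\xi}{X\wedge T}\\
&\leq\lambda+\|\iota_XT\|^2+\frac12\|X\|_\infty^2\int_\om\theta\rho^2.
\end{align*}
Since $P_\xi$ is a convex combination of projectors of rank $k$,
$$\tr(P_\xi\na X)-|\iota_X\xi|^2=-\tr(P_\xi\na^2w)/w\geq\Lambda.$$
Therefore $(\Lambda-Cs)\|\rho\|^2\leq\lambda+Cs$ with $C$ independent of $s$.
As $\|\rho\|\geq\scpo{T}{F_1}=1$, the limit $s\to0$ gives $\Lambda\leq\lambda$.
\end{proof}

The operator $\max_\Pi\Delta_\Pi$ is the truncated Laplacian of \cite{bgi}.
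Its radial supersolutions are known from \cite{bgi} and,
for minimal submanifolds, from \cite{cly}. They lead to optimal Maxwell estimates.

\begin{theo}
\label{radius}
Let $\om$ be $k$-convex and let $0\leq\ell<k$.
If $\om$ lies within distance $R$ of an $\ell$-dimensional affine subspace, then
$$c_k\leq R/j_{(k-\ell)/2-1}.$$
For all $0\leq\ell<k\leq N$ the constant is optimal, even among convex domains.
\end{theo}

\begin{proof}
Write $x=(x',x'')\in\rz^\ell\times\rz^{N-\ell}$ with $r:=|x''|<R$ on $\om$.
Let $\alpha:=(k-\ell)/2-1$. By scaling we may assume $R=j_\alpha$.
Put $w:=g(r^2):=r^{-\alpha}J_\alpha(r)$. Then
$$2g'(r^2)=-r^{-\alpha-1}J_{\alpha+1}(r)\leq0,\qquad
4g''(r^2)=r^{-\alpha-2}J_{\alpha+2}(r)\geq0,$$
because $j_\alpha<j_{\alpha+1}<j_{\alpha+2}$.
The projector $x\mapsto x''$ has trace at least $k-\ell$ on every $k$-dimensional subspace $\Pi$.
So, by Bessel's equation,
$$\Delta_\Pi w\leq2(k-\ell)g'+4r^2g''=-w,$$
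and Theorem \ref{barta} gives $c_k\leq1$.

For optimality let $\om=U\times(-\eps,\eps)^{N-k}$, where $U\subset\rz^k$ is the product
of $(-1/\eps,1/\eps)^\ell$ and a ball in $\rz^{k-\ell}$ of radius $R'<R$.
This domain is admissible for small $\eps$.
Let $\phi$ be the first Dirichlet eigenfunction of $U$, with eigenvalue $\mu$.
The form $E:=\delta(\phi\,dx_1\wedge\dots\wedge dx_k)$ is orthogonal to all closed forms,
and $\|dE\|^2=\mu\|E\|^2$. Thus $c_k\geq\mu^{-1/2}$, which tends to $R'/j_\alpha$ as $\eps\to0$.
\end{proof}

\begin{rem}
\begin{itemize}
\item[\bf(i)]
The factor $2$ in Theorem \ref{cheeger} cannot be lowered uniformly in $k$ and $N$.
For the unit ball $b_N\leq1/N$ and $c_N=1/j_{N/2-1}\sim2/N$.
\item[\bf(ii)]
For centrally symmetric $\om$, Theorem \ref{radius} gives the optimal bound
$c_k\leq\diam(\om)/(2j_{k/2-1})$. In general Jung's theorem gives it up to a factor $\sqrt2$.
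We do not know whether this factor can be removed for convex domains if $1<k<N$.
\item[\bf(iii)]
Let $\om$ be convex and let $V$ be the largest volume of a $k$-dimensional section.
Savo \cite{savo} related $c_k$ to $V$ with constants depending on the dimension.
We get $c_k\leq2V^{1/k}$. Indeed, choose $x_0,\dots,x_k\in\ol\om$ such that $x_{\ell+1}$
has maximal distance $R_\ell$ from the affine hull of $x_0,\dots,x_\ell$.
Their simplex has volume $R_0\cdots R_{k-1}/k!\leq V$.
By (i) and Theorem \ref{cheeger}, $j_{n/2-1}\geq n/2$ for all $n\geq1$.
Hence $c_k\leq2R_\ell/(k-\ell)$ for each $\ell<k$, and we multiply these estimates.
\end{itemize}
\end{rem}

\section{The Maxwell Estimates in Three Dimensions}

In this section $\om\subset\rz^3$ is smooth and mean convex, i.e., $2$-convex.
Thus \eqref{cmtc2} holds. A disc is a smooth immersion of the closed unit disc.
Its inradius is the largest intrinsic distance of a point from its boundary.
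Recall that $\rad(\om)$ is the supremum of the inradii of all stable minimal discs in $\om$.
We write $x=(y,z)\in\rz^2\times\rz$, $B_r:=\{y:|y|<r\}$ and
$$\cM\varphi:=\div\big(\na\varphi/\sqrt{1+|\na\varphi|^2}\big).$$
We need three classical results.

\begin{lem}
\label{classical}
\begin{itemize}
\item[\bf(i)] {\rm(Morrey \cite{morrey}, Gulliver \cite{gulliver})}
In a complete, homogeneously regular Riemannian $3$-manifold, every contractible smooth Jordan curve
is spanned by a map of the closed unit disc with least area, which is continuous,
monotone on the boundary, and a conformal minimal immersion in the interior.
\item[\bf(ii)] {\rm(see Osserman \cite{osserman})}
The area of a disc of non-positive Gauss curvature is at most
its inradius times the length of its boundary.
\item[\bf(iii)] {\rm(Schoen \cite{schoen}, see also \cite[Chapter 2]{colmin})}
There is a universal $c>0$ such that every stable minimal disc in $\rz^3$ of inradius $r$ contains,
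after a rigid motion, the graph of a function $\varphi$ on $\ol B_{cr}$ with $|\na\varphi|\leq1/2$.
\end{itemize}
\end{lem}

\begin{lem}
\label{upper}
Let $\om$ be simply connected. Then $b_2\leq\rad(\om)$ and
$c\rad(\om)\leq\frad(\om)\leq\rad(\om)$, with $c$ from Lemma \ref{classical}.
\end{lem}

\begin{proof}
Put $r:=\rad(\om)$, which is finite by Lemma \ref{classical} (iii).
Let $\sigma\subset\om$ be a smooth Jordan curve of length $|\sigma|$.
To span it inside $\om$ we use a device of Meeks and Yau \cite{my}.
Choose $t_0>0$ so small that $\sigma\subset\om_{t_0}$ and that $\ol\om\setminus\om_{t_0}$
is a collar with metric $dt^2+g_t$, $0\leq t\leq t_0$, where $t$ is the distance from $\om_{t_0}$.
Its level surfaces have mean curvature $H_t\geq0$.
We replace the collar by $\partial\om_{t_0}\times[0,\infty)$ with the metric
$$dt^2+\exp(2e^{-1/t})\,g_{\tau(t)},$$
where $\tau\leq t_0$ is smooth, non-decreasing, equal to $t$ near $0$ and eventually constant.
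The resulting manifold is simply connected and asymptotically cylindrical,
hence homogeneously regular. Let $f$ be the map from Lemma \ref{classical} (i).
For $t>0$ the level surfaces have mean curvature $2(e^{-1/t})'+\tau'H_\tau>0$,
so that a minimal surface cannot touch them from the inside.
Thus $f$ takes values in $\ol{\om_{t_0}}$, where the metric is Euclidean with all its derivatives.

For $\vartheta<1$ the restriction of $f$ to $\ol B_\vartheta$ is a stable minimal disc in $\om$,
so its inradius is at most $r$. Its boundary has length at most $|\sigma|$,
because $f$ is the Poisson integral of its boundary values.
By Lemma \ref{classical} (ii) its area is at most $r|\sigma|$.
Now let $\vartheta\to1$. The image of $f$ lies within distance $r$ of $\sigma$,
whence $\frad(\om)\leq r$. Moreover, Stokes' theorem shows
\begin{equation}
\label{loops}
\int_\sigma E\leq r|\sigma|
\end{equation}
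for all smooth $1$-forms $E$ on $\om$ with $|dE|\leq1$.
By approximation, \eqref{loops} holds for all piecewise smooth closed curves.

For such an $E$ let $\psi(x)$ be the supremum of $\int_\sigma E-r|\sigma|$ over all
piecewise smooth paths $\sigma$ in $\om$ from a fixed point to $x$.
It is finite by \eqref{loops}. For each segment $[x,x']\subset\om$ we have
$\psi(x')-\psi(x)\geq\int_{[x,x']}E-r|x-x'|$.
Hence $\psi$ is locally Lipschitz and $|E-d\psi|\leq r$.
If merely $E\in\D^1$ and $|dE|\leq1$, we apply this to mollifications of $E$ on the domains $\om_t$,
which are simply connected and mean convex with $\rad(\om_t)\leq r$,
and take a weak-$*$ limit as $t\to0$. This proves $b_2\leq r$.

Finally, every contraction of the boundary curve of a graph over $\ol B_R$ meets the $z$-axis,
which has distance $R$ from that curve. So Lemma \ref{classical} (iii) gives $\frad(\om)\geq cr$.
\end{proof}

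We turn to the lower bound. The domain may be arbitrarily thin around a large minimal graph.
The next lemma says that it then has essentially one thickness.

\begin{lem}
\label{thickness}
There are universal constants $M\geq1$ and $0<a_0\leq1$ with the following property.
Let $\om$ contain the graph of a solution of $\cM\varphi=0$ on $\ol B_{50}$
with $|\na\varphi|\leq1/2$, and let
$$h(y):=\min\{t>0:(y,\varphi(y)+t)\notin\om\}.$$
Then there is $a>0$ such that $h\geq a$ on $B_2$,
and either $a\geq a_0$ or the set $\{y\in B_1:h(y)>Ma\}$ has measure at most $1$.
\end{lem}

\begin{proof}
The function $u:=\varphi+h$ is lower semicontinuous.
If a $\mathsf C^2$-function $\psi$ touches $u$ from below at a point of $B_{50}$,
then its graph touches $\Gamma$ from inside $\om$. By mean convexity $\cM\psi\leq0$ at that point.
That is, $u$ is a viscosity supersolution. Put
$$v(y):=\min_{y'\in\ol B_{50}}\big(u(y')+|y-y'|\big),\qquad
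w:=v-\varphi,\qquad a:=\min_{\ol B_2}w.$$
Then $v$ is $1$-Lipschitz and $w\leq h$. For a minimizing point $y'$ we have
\begin{equation}
\label{contact}
w(y)\geq h(y')+|y-y'|/2>0.
\end{equation}
If $w(y)<h(y)$, then $y'\neq y$ and $v$ decreases with slope $1$ towards $y'$. Hence
\begin{equation}
\label{steep}
|\na w|\geq1/2\quad\text{almost everywhere on }\{w<h\}.
\end{equation}

Suppose $a<1$. For $y\in B_{10}$ we get $w(y)\leq19$, and $|y'|<50$ by \eqref{contact}.
If a function touches $v$ from below at $y$, then a translate of it touches $u$ from below at $y'$.
So $v$ is a viscosity supersolution in $B_{10}$.
For the same reason, so is $v_\eps(y):=\min_{y'}(v(y')+|y-y'|^2/2\eps)$ in $B_9$ for small $\eps$.
This function is $1$-Lipschitz and semiconcave, and $\cM v_\eps\leq0$ almost everywhere
by Alexandrov's theorem.We mollify $v_\eps$ and use Fatou's lemma, which applies since $\na^2v_\eps\leq1/\eps$,
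to see that $\cM v_\eps\leq0$ in the sense of distributions.
Subtracting $\cM\varphi=0$, we find that $w_\eps:=v_\eps-\varphi$, which is positive for small $\eps$,
satisfies $\div(Q\na w_\eps)\leq0$ weakly in $B_9$.
Here $Q$ is an average of the Hessian of $p\mapsto\sqrt{1+|p|^2}$ over points with $|p|\leq1$,
so $2^{-3/2}\leq Q\leq1$.
We apply the weak Harnack inequality \cite[Theorem 8.18]{gt}, and we test with
$\eta^2/w_\eps$ for a cut-off function $\eta$. As $\eps\to0$ this gives
$$\int_{B_1}w\leq C_1a,\qquad\int_{B_1}|\na\log w|^2\leq C_1$$
with a universal $C_1\geq1$. For $M:=2C_1$ the set $\{w>Ma\}\cap B_1$ has measure at most $1/2$.
By \eqref{steep}, the set $\{w\leq Ma,\,w<h\}\cap B_1$ has measure at most $4C_1M^2a^2$.
The assertion follows with $a_0:=(8C_1M^2)^{-1/2}$.
\end{proof}

The lower bound holds regardless of the topology of $\om$.

\begin{theo}
\label{lower}
There is a universal constant $C$ such that $\rad(\om)\leq C\cmt$.
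\end{theo}

\begin{proof}
By Lemma \ref{classical} (iii) and scaling, it suffices to bound $c_2$ from below
by a universal positive constant when $\om$ contains a graph as in Lemma \ref{thickness}.
We apply that lemma above and below the graph and obtain functions $h_\pm$ and numbers $a_\pm$.
If $a_+\geq a_0$ or $a_-\geq a_0$, then $\om$ contains a ball of radius $a_0/4$,
and $c_2\geq\cpc\geq a_0/(4\pi)$ by \eqref{cmtc2}.

Otherwise let $a:=a_++a_-$.
The set $Y:=\{y\in B_1:h_+(y)+h_-(y)\leq Ma\}$ has measure $|Y|\geq\pi-2>1$.
Define a vector field $F$ to be $e_3$ on
$$\{(y,z):y\in Y,\ -h_-(y)<z-\varphi(y)<h_+(y)\}$$
and zero elsewhere. This set consists of vertical segments in $\om$ with both ends on $\Gamma$.
Hence $\div F=0$ in $\om$, and $\|F\|^2\leq\pi Ma$.
Since $\Gamma$ is connected, $F=\rot H$ for some $H$ with $\|H\|\leq c_2\|F\|$.

Fix $\eta\in\mathsf C_c^\infty(B_2)$ with $\eta=1$ on $B_1$,
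and take $\chi\in\mathsf C_c^\infty(-a_-,a_+)$ with $\int\chi=1$ and $|\chi|\leq2/a$. The field
$$E:=\eta(y)\,\chi(z-\varphi(y))\,\na(z-\varphi(y))$$
is smooth and compactly supported in $\om$.
Its rotation is $\chi(z-\varphi)\na\eta\times\na(z-\varphi)$,
so $\|\rot E\|^2\leq C_2/a$ with a universal $C_2$.
Integrating along the vertical segments we conclude
$$1<|Y|=\scpo{E}{F}=\scpo{\rot E}{H}\leq c_2\|\rot E\|\,\|F\|\leq c_2\sqrt{\pi MC_2},$$
and the thickness $a$ has cancelled.
\end{proof}

Theorem \ref{cheeger}, Lemma \ref{upper} and Theorem \ref{lower} together give \eqref{main}:

\begin{theo}
\label{final}
There is a universal constant $C$ such that for all bounded, smooth, simply connected
and mean convex domains $\om\subset\rz^3$
$$C^{-1}\frad(\om)\leq C^{-1}\rad(\om)\leq\cmt\leq2b_2\leq2\rad(\om)\leq C\frad(\om).$$
\end{theo}

\begin{rem}
\label{remfinal}
\begin{itemize}
\item[\bf(i)]
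For these domains Cheeger's inequality can thus be reversed: $b_2\leq C\cmt$.
Moreover, $\cmt(\om)\leq2C\cmt(\om')$ for every bounded, smooth and mean convex $\om'\supset\om$,
because $\rad$ is monotone.
\item[\bf(ii)]
The curvature assumption cannot be dropped from the upper bounds.
Let $\om$ consist of all $x$ with $1<|x|<2$ for which $x/|x|$ lies outside a spherical cap
of radius $\eps$, and let $\phi$ be the first Dirichlet eigenfunction of the complement of the cap.
The field $E:=\phi(x/|x|)\,x/|x|^3$ is solenoidal with vanishing tangential trace,
and $\|\rot E\|/\|E\|\to0$ as $\eps\to0$.
So $\cmt\to\infty$, although these domains are contractible and uniformly bounded.
\end{itemize}
\end{rem}

\begin{thebibliography}{99}
\small
\bibitem{barta} J.~Barta, Sur la vibration fondamentale d'une membrane,
\emph{C. R. Acad. Sci. Paris} 204 (1937).
\bibitem{bgi} I.~Birindelli, G.~Galise, H.~Ishii, A family of degenerate elliptic operators:
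maximum principle and its consequences, \emph{Ann. Inst. H. Poincar\'e C} 35 (2018).
\bibitem{bc} A.~Boulanger, G.~Courtois, A Cheeger like inequality for 1-forms, preprint (2021).
\bibitem{clv} T.~Chaumont-Frelet, M.~Licht, M.~Vohral\'ik, Computable Poincar\'e--Friedrichs constants
for the $L^p$ de Rham complex over convex domains and domains with shellable triangulations,
preprint (2025).
\bibitem{cheeger} J.~Cheeger, A lower bound for the smallest eigenvalue of the Laplacian,
in \emph{Problems in Analysis}, Princeton, 1970.
\bibitem{cly} S.-Y.~Cheng, P.~Li, S.-T.~Yau, Heat equations on minimal submanifolds
and their applications, \emph{Amer. J. Math.} 106 (1984).
\bibitem{cm} A.~Cianchi, V.~Maz'ya, Second-order two-sided estimates in nonlinear elliptic problems,
\emph{Arch. Ration. Mech. Anal.} 229 (2018).
\bibitem{colmin} T.~Colding, W.~Minicozzi, \emph{A Course in Minimal Surfaces}, AMS, 2011.
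\bibitem{dep} L.~De Pascale, L.~C.~Evans, A.~Pratelli, Integral estimates for transport densities,
\emph{Bull. London Math. Soc.} 36 (2004).
\bibitem{eg} L.~C.~Evans, W.~Gangbo, Differential equations methods for the Monge--Kantorovich
mass transfer problem, \emph{Mem. Amer. Math. Soc.} 137 (1999).
\bibitem{federer} H.~Federer, Real flat chains, cochains and variational problems,
\emph{Indiana Univ. Math. J.} 24 (1974).
\bibitem{fm} F.~Ferraresso, M.~Marletta, Comparing Maxwell and Laplacian least spectral points,
arXiv:2612.01234.
\bibitem{gt} D.~Gilbarg, N.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, 1983.
\bibitem{gs} P.~Guerini, A.~Savo, Eigenvalue and gap estimates for the Laplacian acting on $p$-forms,
\emph{Trans. Amer. Math. Soc.} 356 (2004).
\bibitem{gulliver} R.~Gulliver, Regularity of minimizing surfaces of prescribed mean curvature,
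\emph{Ann. of Math.} 97 (1973).
\bibitem{hl} F.~R.~Harvey, H.~B.~Lawson, $p$-convexity, $p$-plurisubharmonicity and the Levi problem,
\emph{Indiana Univ. Math. J.} 62 (2013).
\bibitem{hayman} W.~K.~Hayman, Some bounds for principal frequency, \emph{Applicable Anal.} 7 (1978).
\bibitem{hmps} A.~Henrot, I.~Mazari-Fouquer, Y.~Privat, D.~Stantejsky,
Shape optimisation of the first solenoidal Maxwell eigenvalue, arXiv:2609.21794.
\bibitem{jly} Q.~Ji, X.~Liu, G.~Yu, $L^2$-estimates on $p$-convex Riemannian manifolds,
\emph{Adv. Math.} 253 (2014).
\bibitem{klartag} B.~Klartag, Needle decompositions in Riemannian geometry,
\emph{Mem. Amer. Math. Soc.} 249 (2017).
\bibitem{klz} D.~Krej\v{c}i\v{r}\'ik, P.~D.~Lamberti, M.~Zaccaron, A note on the failure of the
Faber--Krahn inequality for the vector Laplacian, arXiv:2409.07206.
\bibitem{ls} M.~Lipnowski, M.~Stern, Geometry of the smallest 1-form Laplacian eigenvalue
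on hyperbolic manifolds, \emph{Geom. Funct. Anal.} 28 (2018).
\bibitem{makai} E.~Makai, A lower estimation of the principal frequencies of simply connected
membranes, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965).
\bibitem{my} W.~Meeks, S.-T.~Yau, The existence of embedded minimal surfaces
and the problem of uniqueness, \emph{Math. Z.} 179 (1982).
\bibitem{morrey} C.~B.~Morrey, The problem of Plateau on a Riemannian manifold,
\emph{Ann. of Math.} 49 (1948).
\bibitem{om} N.~\'O~Murchadha, How large can a star be?, \emph{Phys. Rev. Lett.} 57 (1986).
\bibitem{osserman} R.~Osserman, A note on Hayman's theorem on the bass note of a drum,
\emph{Comment. Math. Helv.} 52 (1977).
\bibitem{pauly} D.~Pauly, On Maxwell's and Poincar\'e's constants, arXiv:1311.2186.
\bibitem{paulynd} D.~Pauly, On the Maxwell and Friedrichs/Poincar\'e constants in ND, arXiv:1703.05966.
\bibitem{pw} L.~E.~Payne, H.~F.~Weinberger, An optimal Poincar\'e inequality for convex domains,
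\emph{Arch. Ration. Mech. Anal.} 5 (1960).
\bibitem{rs} S.~Raulot, A.~Savo, A Reilly formula and eigenvalue estimates for differential forms,
\emph{J. Geom. Anal.} 21 (2011).
\bibitem{rohleder} J.~Rohleder, Curl curl versus Dirichlet Laplacian eigenvalues,
\emph{Bull. London Math. Soc.} (2025).
\bibitem{savo} A.~Savo, Hodge--Laplace eigenvalues of convex bodies,
\emph{Trans. Amer. Math. Soc.} 363 (2011).
\bibitem{schoen} R.~Schoen, Estimates for stable minimal surfaces in three dimensional manifolds,
in \emph{Seminar on Minimal Submanifolds}, Princeton, 1983.
\bibitem{sy} R.~Schoen, S.-T.~Yau, The existence of a black hole due to condensation of matter,
\emph{Comm. Math. Phys.} 90 (1983).
\end{thebibliography}

\appendix
\section{Appendix: The Maxwell Estimates on Manifolds}

The proof of Theorem \ref{cheeger} uses flatness only in \eqref{gaffney}.
On a Riemannian manifold let $\mathcal W_k$ be the curvature term in Weitzenb\"ock's formula
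$d\delta+\delta d=\na^*\na+\mathcal W_k$ for $k$-forms.

\begin{theo}
Let $\om$ be a compact, connected and oriented Riemannian manifold with $\mathcal W_k\geq0$,
whose boundary is empty or smooth and $k$-convex. Then $c_k\leq2b_k$.
\end{theo}

\begin{proof}
The right-hand side of \eqref{gaffney} gains the term $\scpo{\mathcal W_kS}{T}$, see \cite{rs}.
We have used this identity only when $S$ is a non-negative multiple of $T$,
and then the new term is non-negative.
The radial map $A$ commutes with parallel transport, so the chain rule for $\na A(F)$ is unchanged.
Hence Lemma \ref{potential} remains valid, and the proofs of Lemma \ref{plateau}
and Theorem \ref{cheeger} apply word for word.
\end{proof}

Since $\mathcal W_N=0$, this contains Cheeger's inequality for oriented manifolds.
For $k=N-1$ the assumption is that the Ricci curvature is non-negative.
On such a closed manifold the first eigenvalue on coexact $1$-forms
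is therefore at least $1/(4b_{N-1}^2)$, with no further dependence on the diameter,
the volume or the injectivity radius.

\end{document}
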